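\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\Qa}{\overline{Q}}

\begin{document}

\title[Moments and Regularity for a Boltzmann Equation]
{A Short Proof of the Propagation of Moments and Regularity for a Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Denlinger and Pavlovi\'c studied solutions of the Boltzmann equation in $\R^d$, $d\geq 2$, with bounded collision kernel and $\jb{v}^\beta f\in L^2_vH^\alpha_x$, $\alpha,\beta>\frac{d-1}{2}$. They showed that such solutions propagate moments in $x$ and higher Sobolev norms and, when the kernel is constant, derivatives in $v$ and non-negativity. We give a short, self-contained proof of these theorems in the full range of exponents, without assuming that the kernel is constant. Moments and derivatives are all propagated by one contraction argument, in norms which give the higher-order terms a small coefficient. The underlying bilinear estimate follows from Plancherel's theorem in time and from Ptolemy's inequality, which reduces the gain term to the loss term.
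\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns solutions of low regularity to the Boltzmann equation
\begin{equation}
\label{eq:boltz}
(\partial_t+v\cdot\nabla_x)f=Q(f,f),\qquad x,v\in\R^d,\quad d\geq 2 .
\end{equation}
The collision operator $Q=Q^+-Q^-$ acts in the velocity variable:
\begin{equation}
\label{eq:Q}
\begin{aligned}
Q^+(f,g)(v)&=\int_{\mathbb{S}^{d-1}}\int_{\R^d}\bb\, f(v')\,g(v_*')\,du\,d\omega,\\
Q^-(f,g)(v)&=\int_{\mathbb{S}^{d-1}}\int_{\R^d}\bb\, f(v)\,g(v_*)\,du\,d\omega,
\end{aligned}
\end{equation}
where
\begin{equation}
\label{eq:pq}
v_*=v+u,\quad v'=v+p,\quad v_*'=v+q,\qquad p=(\omega\cdot u)\omega,\quad q=u-p .
\end{equation}
The kernel $\bb=\bb(|u|,\omega\cdot u/|u|)$ is any bounded measurable function. Its sign plays no role until we discuss non-negativity.

Chen, Denlinger and Pavlovi\'c \cite{CDP1,CDP2} solved \eqref{eq:boltz} locally in time for data with $\jb{v}^\beta f\in L^2_vH^\alpha_x$, $\alpha,\beta>\frac{d-1}{2}$. The main theorems of \cite{CDP2} say that additional decay or smoothness of the data survives for as long as the solution does. Their proof has two parts. The first is a bilinear spacetime estimate in the style of Klainerman and Machedon \cite{KM2}. It is obtained through the Wigner transform, a chain of changes of variables, and dyadic decompositions in the angle. The second part is a separate induction for each kind of moment or derivative, in which each step leads to a new system of integral equations.

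Other routes to bilinear estimates have been found since. For $d=3$ and constant kernel, Chen and Holmer \cite{CH} use Strichartz estimates, $X^{s,b}$ spaces and a Littlewood--Paley decomposition, and they show that the regularity threshold is sharp. Chen, Shen and Zhang treat soft potentials \cite{CSZ1}, global solutions and their persistence of regularity in $d=3$ \cite{CSZ2}, and hard spheres near equilibrium \cite{CSZ3}. Closest in spirit to our approach is the work of Niesdroy \cite{N} on hard spheres in $L^1$-based spaces, which exploits the transversality of two free flows with fixed velocities. In $L^1_v$ a change of variables turns the gain term into the loss term. In the weighted $L^2_v$ spaces considered here, which need not embed in $L^1_v$, a further idea is required. We do not know of a proof of the moment theorem of \cite{CDP2} other than the original one.

We simplify both parts of that proof. For the bilinear estimate, we first fix the two colliding velocities. Integration in time then gives a factor $|u|^{-1/2}$, and what remains is an inequality in the velocity variable alone. For the loss term it comes down to the convergence of $\int|u|^{-1}\jb{u}^{-2\beta}du$. For the gain term, Ptolemy's inequality gives
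\begin{equation}
\label{eq:ptolemy}
\frac{\jb{v}}{\jb{v+p}\jb{v+q}}\leq
\frac{|p|}{|u|}\,\frac{1}{\jb{v+p}}+\frac{|q|}{|u|}\,\frac{1}{\jb{v+q}} .
\end{equation}
The factors $|p|/|u|$ and $|q|/|u|$ pay for the Jacobians of $u\mapsto p$ and $u\mapsto q$, so the gain integral is at most a constant times the loss integral. No dyadic decomposition, Strichartz estimate or smoothing property of $Q^+$ is needed.

For the propagation, we write no equation for any moment or derivative. Instead we put a factor $\eps^k$ in front of the terms of order $k$ in the stronger norm. The bilinear estimate holds uniformly in $\eps$, and as $\eps\to0$ the stronger norm of a given function tends to its basic norm. Hence the usual contraction argument runs in the stronger space for a time which depends only on the basic norm. This replaces all the inductions of \cite{CDP2}. It also removes the need to identify the solutions of auxiliary systems with moments of $f$, a step which is not carried out in detail there.

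Several ingredients are borrowed. The basic bilinear estimate and the commutation rules of Section \ref{sec:mts} are due to \cite{CDP1,CDP2}, and a remark in \cite{CDP2} anticipates a treatment in kinetic variables. Lemma \ref{lem:beams} is an $L^2$ counterpart of the transversality estimate in \cite{N}, proved by the Cauchy--Schwarz argument of \cite{KM2,CDP2}. Lemma \ref{lem:transfer} is the standard transference argument (see \cite{KM1,CDP1,N}). Identity \eqref{eq:jacobian} is a form of the change of variables in the cancellation lemma of \cite{ADVW}; averaging over rotations or collision angles is used to estimate $Q^+$ in, for example, \cite{AC,AL}. Submultiplicative norms with a small parameter are familiar from Banach algebras and from Gevrey estimates \cite{FT}. Non-negativity is proved by estimating the negative part, following Lu and Zhang \cite{LZ}. Our contribution is the use of \eqref{eq:ptolemy} and the reduction of the moment and regularity theorems to Lemma \ref{lem:principle}. No estimate from the cited papers is assumed.

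\medskip
\textbf{Organization of the paper.}
Section \ref{sec:ntn} states the results and compares them with those of \cite{CDP2}. Section \ref{sec:tools} states the bilinear estimate and derives a general persistence lemma from it. Moments in $x$ and derivatives in $v$ are treated in Section \ref{sec:mts}, higher Sobolev norms in Section \ref{sec:pers}, and non-negativity in Section \ref{sec:pos}. Appendix \ref{sec:app} proves the bilinear estimate.

\section{Notation and Main Results}
\label{sec:ntn}

\subsection{Notation}

We write $\jb{z}=(1+|z|^2)^{1/2}$ and $L^p_TE=L^p([0,T];E)$, and we normalize the Fourier transform to be unitary. The space $H^{\alpha,\beta}$ has the norm
\[
\|f\|_{H^{\alpha,\beta}}=\|\jb{v}^\beta\jb{\nabla_x}^\alpha f\|_{L^2_{x,v}} .
\]
Free transport, $S(t)f(x,v)=f(x-tv,v)$, is a strongly continuous unitary group on each $H^{\alpha,\beta}$. By a \emph{solution in $H^{\alpha,\beta}$ on $[0,T]$} we mean a function $f\in L^\infty_TH^{\alpha,\beta}$ such that $Q(f,f)\in L^1_TH^{\alpha,\beta}$ and
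\begin{equation}
\label{eq:duhamel}
f(t)=S(t)f(0)+\int_0^tS(t-s)\,Q(f,f)(s)\,ds,\qquad 0\leq t\leq T .
\end{equation}
We will also use the majorant
\[
\Qa(f,g)(v)=\iint|\bb|\,\big(|f(v')g(v_*')|+|f(v)g(v_*)|\big)\,du\,d\omega .
\]
Recall that $|v'-v_*'|=|v-v_*|=|u|$, and that for fixed $\omega$ the map $(v,v_*)\mapsto(v',v_*')$ is a linear isometry of $\R^{2d}$. In particular it preserves Lebesgue measure, and $|v|\leq|v'|+|v_*'|$.

\subsection{Previous results}

The theorems of \cite{CDP2} are stated for the inverse Wigner transform
\[
\gamma(x,x')=\int_{\R^d}f\Big(\frac{x+x'}{2},v\Big)e^{iv\cdot(x-x')}\,dv .
\]
Under this change of unknown, the propagator $e^{\frac12it(\Delta_x-\Delta_{x'})}$ and the bilinear operator $B$ of \cite{CDP2} are $S(t)$ and $iQ$, and the norm called $H^{\alpha,\beta}$ there is equivalent to ours. The solutions considered there are thus the ones defined above. The weight $\jb{x-x'}$ becomes $\jb{\nabla_v}$. The weight $\jb{x+x'}$ becomes $\jb{2x}$, which defines the same weighted spaces as $\jb{x}$.

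For a solution in $H^{\alpha,\beta}$ with $\alpha,\beta>\frac{d-1}{2}$, the three main theorems of \cite{CDP2} assert that the following properties pass from $t=0$ to $[0,T]$:
\begin{itemize}
\item[(a)] $\jb{x+x'}^k\gamma\in H^{\alpha,\beta-k}$ for $1\leq k\leq K$, if $K<\beta-\frac{d-1}{2}$; and also $\jb{x-x'}^{2k}\gamma\in H^{\alpha-2k,\beta}$ for $1\leq k\leq K$, if $2K<\alpha-\frac{d-1}{2}$ and $\bb$ is constant;
\item[(b)] $\gamma\in H^{\alpha+r,\beta}$ with $r\in\mathbb{N}$, or $\gamma\in H^{\alpha,\beta+r}$ with $r>0$, the collision term then being integrable in time with values in the same space;
\item[(c)] $f\geq0$, if $\bb\geq0$ is constant.
\end{itemize}

\subsection{Main results}

In the next three theorems $\bb$ is bounded, $\alpha,\beta>\frac{d-1}{2}$, and $f$ is a solution in $H^{\alpha,\beta}$ on $[0,T]$. Neither $f$ nor $T$ is assumed small.

\begin{theorem}
\label{thm:mts}
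Let $K$ be a positive integer.

\noindent (i) If $K<\beta-\frac{d-1}{2}$ and $\jb{x}^Kf(0)\in H^{\alpha,\beta-K}$, then
\[
\jb{x}^kf\in C([0,T];H^{\alpha,\beta-k}),\qquad k=1,\dots,K .
\]
(ii) If $K<\alpha-\frac{d-1}{2}$ and $\jb{\nabla_v}^Kf(0)\in H^{\alpha-K,\beta}$, then
\[
\jb{\nabla_v}^kf\in C([0,T];H^{\alpha-k,\beta}),\qquad k=1,\dots,K .
\]
\end{theorem}

\begin{theorem}
\label{thm:pers}
Let $r_1,r_2\geq0$ be real. If $f(0)\in H^{\alpha+r_1,\beta+r_2}$, then $f\in C([0,T];H^{\alpha+r_1,\beta+r_2})$ and $Q(f,f)\in L^1_TH^{\alpha+r_1,\beta+r_2}$.
\end{theorem}

\begin{theorem}
\label{thm:pos}
If $\bb\geq0$ and $f(0)\geq0$ a.e., then $f(t)\geq0$ a.e.\ for every $t\in[0,T]$.
\end{theorem}

\begin{remark}
These theorems contain (a), (b) and (c) respectively; for the second half of (a), use Theorem \ref{thm:mts}(ii) with $2K$ in place of $K$. They give somewhat more: the kernel is never required to be constant, derivatives in $v$ may have odd order, and $r_1$ need not be an integer. The auxiliary propositions of \cite{CDP2} on time regularity and on the solution map, which are used there to reach (c), are neither needed nor discussed here.
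\end{remark}

\section{A Bilinear Estimate and Two Lemmas}
\label{sec:tools}

\begin{proposition}
\label{prop:key}
Let $\alpha,\beta>\frac{d-1}{2}$. For $\eps,r_1,r_2\geq0$ put
\[
M_\eps=(1+\eps|\nabla_x|)^{r_1}(1+\eps|v|)^{r_2}.
\]
There is a constant $C$, depending only on $d,\alpha,\beta,\|\bb\|_\infty$, such that
\begin{equation}
\label{eq:key}
\|M_\eps Q(S(t)f,S(t)g)\|_{L^2(\R;H^{\alpha,\beta})}
\leq C\|M_\eps f\|_{H^{\alpha,\beta}}\|M_\eps g\|_{H^{\alpha,\beta}}
\end{equation}
and
\begin{equation}
\label{eq:keyabs}
\|\Qa(S(t)f,S(t)g)+\Qa(S(t)g,S(t)f)\|_{L^2(\R;H^{0,\beta})}
\leq C\|f\|_{H^{0,\beta}}\|g\|_{H^{\alpha,\beta}} .
\end{equation}
\end{proposition}

The proof is in Appendix \ref{sec:app}. For Theorem \ref{thm:mts} only the case $M_\eps=1$ is needed.

From now on $X=H^{\alpha,\beta}$. We call a Banach space $Y\subset X$ \emph{admissible with constant $C_0\geq1$} if $\|\cdot\|_X\leq\|\cdot\|_Y$, if $S(t)$ is a strongly continuous group on $Y$, and if
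\begin{equation}
\label{eq:adm}
\begin{aligned}
\|S(t)f\|_Y&\leq C_0\|f\|_Y\qquad(|t|\leq1),\\
\|Q(S(t)f,S(t)g)\|_{L^2([0,1];Y)}&\leq C_0\|f\|_Y\|g\|_Y .
\end{aligned}
\end{equation}
By \eqref{eq:key}, $X$ itself is admissible.

For $0<\tau\leq1$, let $Z_\tau(Y)\subset C([0,\tau];Y)$ be the space of functions
\[
f(t)=S(t)\Big(f(0)+\int_0^tf_s\,ds\Big),\qquad
\|f\|_{Z_\tau(Y)}=\|f(0)\|_Y+\int_0^\tau\|f_s\|_Y\,ds ,
\]
where $f(0)\in Y$ and $s\mapsto f_s$ belongs to $L^1_\tau Y$. It is isometric to $Y\times L^1_\tau Y$, hence complete. We define $Z_\tau(H^{0,\beta})$ in the same way. If $f$ is a solution in $X$ on $[0,T]$ and $[t_0,t_0+\tau]\subset[0,T]$, then \eqref{eq:duhamel} gives
\begin{equation}
\label{eq:R}
\|f(t_0+\cdot)\|_{Z_\tau(X)}\leq R-1,\qquad
R:=1+\|f(0)\|_X+\|Q(f,f)\|_{L^1_TX}.
\end{equation}

\begin{lemma}
\label{lem:transfer}
Let $0<\tau\leq1$, and let $Y$ be admissible with constant $C_0$. Then
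\begin{align}
\|\Qa(f,g)+\Qa(g,f)\|_{L^1_\tau H^{0,\beta}}
&\leq C\tau^{1/2}\|f\|_{Z_\tau(H^{0,\beta})}\|g\|_{Z_\tau(X)},
\label{eq:transabs}\\
\|Q(f,g)\|_{L^1_\tau Y}&\leq C_0\tau^{1/2}\|f\|_{Z_\tau(Y)}\|g\|_{Z_\tau(Y)} .
\label{eq:trans}
\end{align}
\end{lemma}

\begin{proof}
Set $f_s=f(0)$ for $-1\leq s<0$. Then $f(t)=\int_{-1}^tS(t)f_s\,ds$, and the $Z_\tau$ norm of $f$ is $\int_{-1}^\tau\|f_s\|\,ds$. Do the same for $g$. We have
\[
\Qa(f,g)(t)\leq\int_{-1}^\tau\int_{-1}^\tau\Qa(S(t)f_s,S(t)g_{s'})\,ds\,ds',
\]
and likewise for $\Qa(g,f)$. Minkowski's inequality, the bound $\|\cdot\|_{L^1_\tau}\leq\tau^{1/2}\|\cdot\|_{L^2_\tau}$ and \eqref{eq:keyabs} give \eqref{eq:transabs}. They also show that the double integral is finite almost everywhere. By Fubini's theorem, therefore,
\[
Q(f,g)(t)=\int_{-1}^t\int_{-1}^tQ(S(t)f_s,S(t)g_{s'})\,ds\,ds',
\]
and \eqref{eq:trans} follows in the same way from \eqref{eq:adm}.
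\end{proof}

\begin{remark}
Thus for $f\in Z_\tau(X)$ the integrals \eqref{eq:Q} converge absolutely for almost every $(t,x,v)$, and $Q(f,f)$ depends continuously on $f$. In the definition of a solution it is therefore immaterial whether $Q(f,f)$ is understood as an integral or by continuous extension from smooth functions.
\end{remark}

\begin{lemma}
\label{lem:principle}
Let $Y\subset X$ carry a family of equivalent norms $\|\cdot\|_{Y_\eps}$, $0<\eps\leq1$. Suppose that the spaces $Y_\eps$ are admissible with a constant $C_0$ independent of $\eps$, and that
\[
\lim_{\eps\to0}\|h\|_{Y_\eps}=\|h\|_X\qquad\text{for each }h\in Y .
\]
If $f$ is a solution in $X$ on $[0,T]$ and $f(0)\in Y$, then $f\in C([0,T];Y)$ and $Q(f,f)\in L^1_TY$.
\end{lemma}

\begin{proof}
Enlarge $C_0$ so that it also serves for $X$. Take $R$ from \eqref{eq:R}, and choose $\tau=T/n$, $n\in\mathbb{N}$, with $8C_0^2R\,\tau^{1/2}\leq1$. Let $E$ be $X$ or one of the $Y_\eps$, let $\|h\|_E\leq R$, and put
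\[
\Gamma_hg(t)=S(t)\Big(h+\int_0^tS(-s)\,Q(g,g)(s)\,ds\Big).
\]
By \eqref{eq:trans}, in the norm of $Z_\tau(E)$,
\begin{align*}
\|\Gamma_hg\|&\leq R+C_0^2\tau^{1/2}\|g\|^2,\\
\|\Gamma_hg-\Gamma_h\tilde g\|&\leq C_0^2\tau^{1/2}(\|g\|+\|\tilde g\|)\,\|g-\tilde g\| .
\end{align*}
So $\Gamma_h$ is a contraction of the closed ball $\mathcal{B}_E$ of radius $2R$ in $Z_\tau(E)$.

Suppose that $h=f(t_0)\in Y$ for some $t_0\in[0,T-\tau]$. Since $\|h\|_X\leq R-1$, we can choose $\eps$ with $\|h\|_{Y_\eps}\leq R$. Then $\Gamma_h$ has a fixed point in $\mathcal{B}_{Y_\eps}\subset\mathcal{B}_X$. Its only fixed point in $\mathcal{B}_X$ is $f(t_0+\cdot)$, by \eqref{eq:duhamel} and \eqref{eq:R}. Hence $f(t_0+\cdot)\in Z_\tau(Y)$. With \eqref{eq:trans}, this gives both conclusions on $[t_0,t_0+\tau]$, and in particular $f(t_0+\tau)\in Y$. Apply this with $t_0=0,\tau,\dots,(n-1)\tau$.
\end{proof}

\begin{remark}
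\label{rem:unique}
The case $E=X$ of this contraction gives local existence in $X$. It also gives uniqueness on $[0,T]$: for two solutions with the same data, use the larger of the two values of $R$.
\end{remark}

\section{Moment Bounds}
\label{sec:mts}

We prove the two parts of Theorem \ref{thm:mts} together. Fix $j\in\{1,\dots,d\}$ and define, for $0\leq k\leq K$,
\[
\begin{array}{llll}
\text{in case (i):}\quad & X_k=H^{\alpha,\beta-k},\quad & A=x_j,\quad & D=v_j;\\[2pt]
\text{in case (ii):}\quad & X_k=H^{\alpha-k,\beta},\quad & A=\partial_{v_j},\quad & D=-\partial_{x_j}.
\end{array}
\]
The restriction on $K$ ensures that Proposition \ref{prop:key} applies to every $X_k$. Both the identity and $D$ map $X_k$ to $X_{k+1}$ with norm at most one. On distributions we have
\begin{equation}
\label{eq:comm}
AD=DA,\qquad AS(t)=S(t)(A+tD),
\end{equation}
and for Schwartz functions
\begin{equation}
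\label{eq:leibniz}
x_jQ(f,g)=Q(x_jf,g),\qquad
\partial_{v_j}Q(f,g)=Q(\partial_{v_j}f,g)+Q(f,\partial_{v_j}g).
\end{equation}
The last identity is obtained by differentiating \eqref{eq:Q} under the integral sign. It holds for every bounded kernel, because $\bb$, $p$ and $q$ depend only on $(u,\omega)$.

Let
\[
Y=\{f:\ A^kf\in X_k\text{ for }0\leq k\leq K\},\qquad
\|f\|_{Y_\eps}=\sum_{k=0}^K\eps^k\|A^kf\|_{X_k}.
\]
This space is complete, since $A$ is continuous on distributions.

It is convenient to have coordinates in which the two cases look alike. In case (i) put $(y,\eta)=(x,v)$. In case (ii) take the Fourier transform in both variables, with $y$ dual to $v$ and $\eta$ dual to $x$. Then $A$ is multiplication by $y_j$, up to a factor $i$, and
\[
\|f\|_{X_k}=\|\jb{\eta}^{\rho-k}f\|_{L^2_\eta H^\sigma_y},
\]
where $(\sigma,\rho)$ is $(\alpha,\beta)$ or $(\beta,\alpha)$ respectively. Cutting off smoothly in $(y,\eta)$ and then mollifying shows that Schwartz functions are dense in $Y$.

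\begin{proposition}
\label{prop:adm}
The spaces $Y_\eps$, $0<\eps\leq1$, are admissible with a constant independent of $\eps$.
\end{proposition}

\begin{proof}
By \eqref{eq:comm},
\[
\eps^kA^kS(t)f=\sum_{l=0}^k\binom{k}{l}t^{k-l}S(t)\big(\eps^kD^{k-l}A^lf\big),
\]
and $\|\eps^kD^{k-l}A^lf\|_{X_k}\leq\eps^l\|A^lf\|_{X_l}$. Thus $\eps^kA^kS(t)f$ is a sum of $2^k$ terms of the form
\begin{equation}
\label{eq:terms}
t^mS(t)h,\qquad m\geq0,\quad\|h\|_{X_k}\leq\|f\|_{Y_\eps},
\end{equation}
with $h$ independent of $t$. It follows that $S(t)$ is strongly continuous on $Y_\eps$, with norm at most $2^{K+1}$ for $|t|\leq1$.

Now let $f,g$ be Schwartz functions. By \eqref{eq:leibniz}, $\eps^kA^kQ(S(t)f,S(t)g)$ is a sum of at most $2^k$ terms
\[
Q\big(\eps^lA^lS(t)f,\ \eps^{k-l}A^{k-l}S(t)g\big),\qquad0\leq l\leq k .
\]
Expanding both arguments as in \eqref{eq:terms}, we obtain at most $4^k$ terms
\[
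t^mQ(S(t)h_1,S(t)h_2),\qquad
\|h_1\|_{X_k}\leq\|f\|_{Y_\eps},\quad\|h_2\|_{X_k}\leq\|g\|_{Y_\eps}.
\]
Apply \eqref{eq:key} in $X_k$ to each of them and sum over $k$. This gives
\[
\|Q(S(t)f,S(t)g)\|_{L^2([0,1];Y_\eps)}\leq4^{K+1}C\,\|f\|_{Y_\eps}\|g\|_{Y_\eps},
\]
where $C$ is the largest of the constants for $X_0,\dots,X_K$. The estimate extends to all $f,g\in Y$ by density, the limit being identified by \eqref{eq:key} in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mts}]
Clearly $\|h\|_{Y_\eps}\to\|h\|_X$ for $h\in Y$. By Lemma \ref{lem:principle} and Proposition \ref{prop:adm}, if $f(0)\in Y$ then $f\in C([0,T];Y)$. It remains to pass between powers of $y_j$ and powers of $\jb{y}$: the hypothesis is $\jb{y}^Kf(0)\in X_K$, and the desired conclusion is $\jb{y}^kf\in C([0,T];X_k)$.

Call a function of $(y,\eta)$ a \emph{multiplier} if it and each of its $y$-derivatives are bounded on $\R^{2d}$. Multipliers act boundedly on $H^\sigma_y$, uniformly in $\eta$, and hence on every $X_k$.

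Put $z=y_j/\jb{\eta}$, so that $f(0)\in Y$ means $z^kf(0)\in X$ for $0\leq k\leq K$. This is true for $k=0$. It is true for $k=K$ because $y_j^K/\jb{y}^K$ is a multiplier. For the other values of $k$, write
\[
z^k=\chi+(\chi z^K)\,z^K,\qquad\chi=\frac{z^k}{1+z^{2K}},
\]
and note that $\chi$ and $\chi z^K$ are multipliers. So $f(0)\in Y$, and therefore $y_j^kf\in C([0,T];X_k)$ for $0\leq k\leq K$. This holds for every $j$. Finally,
\[
\jb{y}^k=\tilde\chi+\sum_{j=1}^d(\tilde\chi y_j^k)\,y_j^k,\qquad
\tilde\chi=\frac{\jb{y}^k}{1+\sum_jy_j^{2k}},
\]
where $\tilde\chi$ and $\tilde\chi y_j^k$ are multipliers. The theorem follows.
\end{proof}

\begin{remark}
The proof gives explicit bounds. For $0<\theta\leq1$ we have $\|h\|_{Y_{\theta\eps}}\leq\|h\|_X+\theta\|h\|_{Y_\eps}$, and each step of Lemma \ref{lem:principle} yields $\|f(t)\|_{Y_\eps}\leq2C_0R$. So one may start with $\eps=(1+\|f(0)\|_{Y_1})^{-1}$ and divide $\eps$ by $2C_0R$ after each step. The result is
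\[
\|A^kf(t)\|_{X_k}\leq(2C_0R)^{1+kt/\tau}\,(1+\|f(0)\|_{Y_1})^k .
\]
\end{remark}

\section{Persistence of Regularity}
\label{sec:pers}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
Take $Y=H^{\alpha+r_1,\beta+r_2}$ with the equivalent norms $\|h\|_{Y_\eps}=\|M_\eps h\|_X$. The group $S(t)$ commutes with $M_\eps$, so by \eqref{eq:key} these spaces are admissible with a constant independent of $\eps$. For $h\in Y$, dominated convergence gives $\|M_\eps h\|_X\to\|h\|_X$. Now apply Lemma \ref{lem:principle}.
\end{proof}

\section{Non-negativity}
\label{sec:pos}

Estimate \eqref{eq:transabs} asks for no regularity of one of its two arguments. We can therefore use it directly to control the negative part $f_-=\max(-f,0)$, without approximating $f$ by classical solutions.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
The complex conjugate of $f$ is a solution with the same data, so $f$ is real by Remark \ref{rem:unique}. Choose $\tau=T/n\leq1$ with $CR\,\tau^{1/2}\leq\frac12$, where $C$ and $R$ are as in \eqref{eq:transabs} and \eqref{eq:R}. On $[0,\tau]$ define
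\[
N=\mathbf{1}_{\{f<0\}}\,\big(Q(f,f)\big)_-,\qquad
g(t)=\int_0^tS(t-s)N(s)\,ds .
\]
Since $0\leq N\leq|Q(f,f)|$, we have $\|g\|_{Z_\tau(H^{0,\beta})}=\|N\|_{L^1_\tau H^{0,\beta}}<\infty$.

By \eqref{eq:duhamel}, along almost every line $t\mapsto(x+tv,v)$ the function $f$ is absolutely continuous with derivative $Q(f,f)$. Along such a line $f_-$ starts from zero and has derivative $-\mathbf{1}_{\{f<0\}}Q(f,f)\leq N$ almost everywhere. Hence $0\leq f_-\leq g$.

For real numbers $a,c$ we have $-ac\leq a_-|c|+|a|c_-$. Use this in the gain term, and use $|f|=f_-$ on $\{f<0\}$ in the loss term. Since $\bb\geq0$, we find
\[
N\leq\Qa(f_-,f)+\Qa(f,f_-)\leq\Qa(g,f)+\Qa(f,g).
\]
Now \eqref{eq:transabs} and \eqref{eq:R} give $\|N\|_{L^1_\tau H^{0,\beta}}\leq\frac12\|N\|_{L^1_\tau H^{0,\beta}}$. So $N=0$, and $f_-(t)=0$ for all $t\in[0,\tau]$. Repeat the argument on the remaining $n-1$ intervals.
\end{proof}

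\appendix

\section{Proof of Proposition \ref{prop:key}}
\label{sec:app}

The proof separates the two variables. The first lemma concerns $x$ and uses only $\alpha>\frac{d-1}{2}$. The second concerns $v$ and uses only $\beta>\frac{d-1}{2}$.

Let $m(\xi)=(1+\eps|\xi|)^{r_1}$, so that $m(\xi)\leq m(\xi-\eta)m(\eta)$. For a function $\phi$ of $x$ alone, write $\|\phi\|_{(a)}=\|m(\xi)\jb{\xi}^a\hat\phi(\xi)\|_{L^2}$.

\begin{lemma}
\label{lem:beams}
For $a\in\{0,\alpha\}$ and distinct $v,w\in\R^d$,
\[
\int_\R\|\phi(\cdot-tv)\,\psi(\cdot-tw)\|_{(a)}^2\,dt
\leq\frac{C_{d,\alpha}}{|v-w|}\,\|\phi\|_{(a)}^2\|\psi\|_{(\alpha)}^2 .
\]
\end{lemma}

\begin{proof}
The norms are invariant under translations and rotations. After translating by $tv$, rotating, and rescaling $t$, we may assume that $v=0$ and $w=e_1$. The Fourier transform of the product is then a constant times $\int e^{-it\eta_1}\hat\phi(\xi-\eta)\hat\psi(\eta)\,d\eta$. Write $\eta=(\eta_1,\eta')$. By Plancherel's theorem in $t$, the left-hand side is a constant times
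\begin{equation}
\label{eq:planch}
\int_{\R^d}\int_\R\Big|\int_{\R^{d-1}}m(\xi)\jb{\xi}^a\,
\hat\phi(\xi-\eta)\hat\psi(\eta)\,d\eta'\Big|^2d\eta_1\,d\xi .
\end{equation}
Put $\Phi=m\jb{\cdot}^a|\hat\phi|$ and $\Psi=m\jb{\cdot}^\alpha|\hat\psi|$. The innermost integrand has modulus at most
\[
2^\alpha\big(\jb{\xi-\eta}^{-\alpha}+\jb{\eta}^{-\alpha}\big)\,\Phi(\xi-\eta)\Psi(\eta).
\]
This is immediate for $a=0$, and for $a=\alpha$ it follows from $\jb{\xi}^\alpha\leq2^\alpha(\jb{\xi-\eta}^\alpha+\jb{\eta}^\alpha)$. Since $2\alpha>d-1$, the sum in parentheses is bounded in $L^2(d\eta')$, uniformly in $\xi$ and $\eta_1$. By the Cauchy--Schwarz inequality in $\eta'$, \eqref{eq:planch} is at most a constant times
\[
\iint\Phi(\xi-\eta)^2\Psi(\eta)^2\,d\eta\,d\xi=\|\phi\|_{(a)}^2\|\psi\|_{(\alpha)}^2 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:velocity}
For measurable $F,G\geq0$ on $\R^d$ put
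\[
J(F,G)(v)=\iint|u|^{-1/2}\big(F(v)G(v_*)+F(v')G(v_*')\big)\,du\,d\omega .
\]
Then $\|\jb{v}^\beta J(F,G)\|_{L^2}\leq C_{d,\beta}\|\jb{v}^\beta F\|_{L^2}\|\jb{v}^\beta G\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $\tilde F=\jb{\cdot}^\beta F$ and $\tilde G=\jb{\cdot}^\beta G$. By the Cauchy--Schwarz inequality in $(u,\omega)$,
\begin{align*}
\jb{v}^{2\beta}J(F,G)(v)^2\leq{}&2I^-(v)\iint\tilde F(v)^2\tilde G(v_*)^2\,du\,d\omega\\
&+2I^+(v)\iint\tilde F(v')^2\tilde G(v_*')^2\,du\,d\omega,
\end{align*}
where
\[
I^-(v)=\iint\frac{du\,d\omega}{|u|\jb{v+u}^{2\beta}},\qquad
I^+(v)=\iint\Big(\frac{\jb{v}}{\jb{v+p}\jb{v+q}}\Big)^{2\beta}\frac{du\,d\omega}{|u|}.
\]
Since $dv'dv_*'=dv\,dv_*$, each of the two integrals containing $\tilde F$ and $\tilde G$ integrates in $v$ to $|\mathbb{S}^{d-1}|\,\|\tilde F\|_{L^2}^2\|\tilde G\|_{L^2}^2$. So it suffices to bound $I^\pm$ uniformly in $v$.

\smallskip
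\textbf{Loss term.} According to which of $|u|$ and $|v+u|$ is smaller,
\[
\frac{1}{|u|\jb{v+u}^{2\beta}}\leq\frac{1}{|u|\jb{u}^{2\beta}}+\frac{1}{|v+u|\jb{v+u}^{2\beta}} .
\]
The two terms on the right have the same integral in $u$. It is finite because $d\geq2$ and $2\beta+1>d$.

\smallskip
\textbf{Gain term.} We show that $I^+\leq4^\beta I^-$. Ptolemy's inequality says that any four points of a Euclidean space satisfy
\[
|P_0-P_1|\,|P_2-P_3|\leq|P_0-P_2|\,|P_1-P_3|+|P_0-P_3|\,|P_1-P_2| .
\]
(It is the triangle inequality after an inversion centered at $P_0$.) In $\R^d\times\R$ take
\[
P_0=(0,1),\quad P_1=(v,0),\quad P_2=(v+p,0),\quad P_3=(v+q,0).
\]
Since $|p-q|=|u|$, we get $|u|\jb{v}\leq|q|\jb{v+p}+|p|\jb{v+q}$, which is \eqref{eq:ptolemy}. Raise \eqref{eq:ptolemy} to the power $2\beta>1$ and put $\kappa(z)=|z|^{-1}\jb{v+z}^{-2\beta}$. Then
\[
I^+(v)\leq2^{2\beta-1}\iint\bigg[\Big(\frac{|p|}{|u|}\Big)^{2\beta+1}\kappa(p)
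+\Big(\frac{|q|}{|u|}\Big)^{2\beta+1}\kappa(q)\bigg]du\,d\omega .
\]
As $|p|,|q|\leq|u|$ and $2\beta+1>d$, we may lower both exponents to $d$. The claim now follows from the identity
\begin{equation}
\label{eq:jacobian}
\iint\Big(\frac{|z|}{|u|}\Big)^d\kappa(z)\,du\,d\omega=\iint\kappa(u)\,du\,d\omega,
\qquad z=p\ \text{ or }\ z=q,
\end{equation}
which holds for every Borel function $\kappa\geq0$.

To prove \eqref{eq:jacobian}, note that rotating $u$ and $\omega$ together rotates $z$. Both sides are therefore unchanged when $\kappa$ is composed with a rotation. Averaging over rotations, we may assume that $\kappa$ is radial. The ratio $\lambda=|z|/|u|$ depends only on $\omega$ and the direction of $u$, and it is positive almost everywhere. In polar coordinates for $u$, \eqref{eq:jacobian} reduces to
\[
\int_0^\infty\lambda^d\kappa(\lambda r)\,r^{d-1}dr=\int_0^\infty\kappa(r)\,r^{d-1}dr .\qedhere
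\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For fixed $(v,u,\omega)$, the integrands of $Q^\pm(S(t)f,S(t)g)$ are $\bb$ times products of the kind considered in Lemma \ref{lem:beams}. In both of them the two velocities are at distance $|u|$.

First take $\eps=0$, $F(v)=\|f(\cdot,v)\|_{L^2}$ and $G(v)=\|g(\cdot,v)\|_{H^\alpha}$. Minkowski's inequality and Lemma \ref{lem:beams} with $a=0$ give, for almost every $v$,
\[
\|\Qa(S(t)f,S(t)g)(\cdot,v)\|_{L^2_{t,x}}\leq C\,J(F,G)(v).
\]
The same bound holds for $\Qa(S(t)g,S(t)f)$, with $J(G,F)$ on the right. Multiply by $\jb{v}^\beta$, take the $L^2_v$ norm and use Lemma \ref{lem:velocity}. This proves \eqref{eq:keyabs}. In particular the collision integrals converge absolutely almost everywhere.

For \eqref{eq:key}, take $F(v)=(1+\eps|v|)^{r_2}\|f(\cdot,v)\|_{(\alpha)}$, so that $\|\jb{v}^\beta F\|_{L^2}=\|M_\eps f\|_{H^{\alpha,\beta}}$, and define $G$ from $g$ in the same way. The number $1+\eps|v|$ is at most $(1+\eps|v|)(1+\eps|v_*|)$. Since $|v|\leq|v'|+|v_*'|$, it is also at most $(1+\eps|v'|)(1+\eps|v_*'|)$. Minkowski's inequality and Lemma \ref{lem:beams} with $a=\alpha$ therefore give
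\[
\|M_\eps Q(S(t)f,S(t)g)(\cdot,v)\|_{L^2_tH^\alpha_x}\leq C\,J(F,G)(v),
\]
with $C$ independent of $\eps,r_1,r_2$. Lemma \ref{lem:velocity} completes the proof.
\end{proof}

\end{document}
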